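\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\rk}{rk}

\title[Coarse tree decompositions of hereditary classes]{Coarse tree decompositions of hereditary classes.\\ Keeping the radius}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If every weighting of a graph has a balanced separator covered by $k$ balls of radius $r$, then the graph has a tree decomposition whose bags are covered by boundedly many balls of a larger radius.

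We show that in hereditary classes the radius need not increase. More precisely, we obtain the following results.
\begin{itemize}[leftmargin=1.5em]
\item If every induced subgraph of $G$ has such separators, then $G$ has a tree decomposition in which each bag is covered by $(2kr)^{O(r)}$ balls of radius $r$, even with distances measured inside the bag. The case $r=1$ proves a conjecture of Chudnovsky and Hickingbotham, without their assumption that an induced biclique is excluded.
\item In a hereditary class, and at every fixed radius, balanced separators, tree decompositions, brambles, and a linear packing--covering duality for anticomplete connected sets all define the same notion of bounded width.
\item Even-hole-free graphs have tree decompositions whose bags are dominated by a constant number of vertices. Hence they satisfy an induced version of Menger's theorem, and the connected ones have bounded cop number.
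\end{itemize}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Robertson and Seymour~\cite{RS2} showed that small balanced separators, one for each vertex-weighting, can be assembled into a tree decomposition with small bags. In dense graphs, separators are often large but can be covered by a few balls. We call a set $X\subseteq V(G)$ \emph{$(k,r)$-coverable} if it lies in the union of at most $k$ balls of radius $r$ in $G$, and \emph{internally $(k,r)$-coverable} if it is $(k,r)$-coverable in $G[X]$. A graph \emph{admits $(k,r)$-balanced separators} if each of its vertex-weightings has a $(k,r)$-coverable balanced separator. It is \emph{hereditarily $(k,r)$-separable} if all its induced subgraphs admit $(k,r)$-balanced separators.

The case $r=1$, that of \emph{dominated} separators, is central in the study of hereditary classes. Gartland and Lokshtanov conjectured that every class excluding a planar induced minor has such separators; see~\cite{Gartland,CMPR}. They are known to exist in even-hole-free graphs~\cite{CGHLS}, in three-path-configuration-free graphs~\cite{CHLS}, in graphs excluding a heeled caterpillar as an induced minor~\cite{CMPR}, and in graphs of bounded induced $P_t$-packing branchwidth~\cite[Section~5]{NR}. It is natural to ask whether the separators can be assembled into a tree decomposition with dominated bags.

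The general constructions in the literature enlarge the balls. Abrishami, Czy\.zewska, Kluk, Pilipczuk, Pilipczuk, and Rz\k{a}\.zewski~\cite{ACKPPR} proved that, for $k\ge2$, a graph admitting $(k,r)$-balanced separators has a tree decomposition with $(O(k^2\log k),O(rk^2\log k))$-coverable bags. This suffices for a quasi-isometry to a graph of bounded treewidth~\cite{Hick,NSS}, but it loses domination. Chudnovsky and Hickingbotham~\cite{CH} obtained radius two for hereditarily $(k,1)$-separable graphs with no induced $K_{t,t}$, and conjectured that radius one is enough.

\begin{conjecture}[Chudnovsky and Hickingbotham~\cite{CH}]\label{conj:CH}
For all $k,t\ge1$, there is $\ell$ such that every hereditarily $(k,1)$-separable graph with no induced $K_{t,t}$ has a tree decomposition with $(\ell,1)$-coverable bags.
\end{conjecture}

Chudnovsky, Codsi, and Kaneshiro~\cite[Conjecture~1.3]{CCK} state the problem of keeping the radius for every $r$, and without heredity. They solve it for certain biclique-induced-minor-free classes of bounded clique number.

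\subsection{Our results}
Our main result keeps the radius in every hereditary class.

\begin{theorem}\label{thm:main}
There is an absolute constant $c$ such that, for all integers $k,r\ge1$, every hereditarily $(k,r)$-separable graph has a tree decomposition whose bags are internally $\bigl((2kr)^{cr},r\bigr)$-coverable.
\end{theorem}

For $r=1$, this proves Conjecture~\ref{conj:CH} with no biclique excluded and with $\ell$ polynomial in $k$. In comparison, the number of radius-two balls in~\cite{CH} is exponential in $(2k+2)^{2t}$. For general $r$, Theorem~\ref{thm:main} proves the hereditary case of~\cite[Conjecture~1.3]{CCK}. Our proof uses heredity throughout, and we make no claim about the statement without it.

The proof uses levelled sets like those in the radius-reduction scheme with which Nikabadi and Rz\k{a}\.zewski~\cite[Section~3]{NR} color graphs of bounded induced packing branchwidth. That scheme builds on work of Chudnovsky, Scott, and Seymour~\cite{CSS}. It considers many levelled sets with pairwise anticomplete cores, shows that vertices with access to many cores lead to a forbidden induced structure, and then lowers the radius by one. Our levelled sets represent the balls that guard the undecomposed part of a graph. We first delete a few neighborhoods, after which no vertex is close to many cores. A balanced separator of the remaining graph then lets us remove one level from many of the guards at once.

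Deleting the vertices that see too much before asking for a separator is also the approach of~\cite{CH}, where the excluded biclique is used to dominate these vertices. We replace that step by an argument about induced minors (Lemma~\ref{lem:spread}). The other new ingredient is an invariant which guarantees that many anticomplete cores are available at every depth of the recursion. We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}.

As a consequence, several dualities for treewidth hold at a fixed radius. Recall that a \emph{bramble} is a family of connected vertex sets, no two of which are anticomplete.

\begin{theorem}\label{thm:equiv}
Let $r\ge1$. For a hereditary class $\cC$, the following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item For some $k$, every $G\in\cC$ admits $(k,r)$-balanced separators.
\item For some $\ell$, every $G\in\cC$ has a tree decomposition with $(\ell,r)$-coverable bags.
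\item For some $d$, the following holds for all $G\in\cC$ and $p\ge1$. Every family of connected sets in $G$ has $p$ pairwise anticomplete members, or some $(d(p-1),r)$-coverable set meets all its members.
\item For some $b$, every bramble in every $G\in\cC$ has a $(b,r)$-coverable set meeting all its members.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:packing}. In particular, the conjecture of Gartland and Lokshtanov is equivalent to a grid theorem for induced minors: excluding a planar induced minor forces a tree decomposition with bags dominated by boundedly many vertices.

Finally, in Section~\ref{sec:dominated} we record what the case $r=1$ gives for concrete classes.

\begin{corollary}\label{cor:classes}
Let $\cC$ be a hereditary class whose members admit $(k,1)$-balanced separators for a fixed $k$, such as the class of even-hole-free graphs. There is $\ell$ such that every $G\in\cC$ satisfies the following.
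\begin{enumerate}[label=\textup{(\alph*)}]
\item $G$ has a tree decomposition in which each bag is dominated by at most $\ell$ of its vertices.
\item For all $A,B\subseteq V(G)$ and $p\ge1$, there are $p$ pairwise anticomplete $A$--$B$ paths, or a set $S$ of at most $2\ell(p-1)$ vertices such that $N[S]$ meets every $A$--$B$ path.
\item If $G$ is connected, then its cop number is at most $2\ell$.
\end{enumerate}
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Graphs}
All graphs are finite and simple, and $[n]=\{1,\ldots,n\}$. For $X\subseteq V(G)$, let $B_G(X,r)$ be the set of vertices at distance at most $r$ from $X$. We put $N_G[X]=B_G(X,1)$ and $N_G(X)=N_G[X]\setminus X$. A \emph{ball of radius $r$} is a set $B_G(v,r)=B_G(\{v\},r)$.

A set $X$ is \emph{connected} if $G[X]$ is nonempty and connected. It has \emph{radius at most $\rho$} if $X=B_{G[X]}(v,\rho)$ for some $v\in X$. Two sets \emph{touch} if they intersect or are joined by an edge; otherwise they are \emph{anticomplete}. An \emph{induced packing} is a family of pairwise anticomplete connected sets. For a family $\cK$ of sets, $V(\cK)$ denotes its union. We identify components with their vertex sets.

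\paragraph{Balanced separators and tree decompositions}
A \emph{vertex-weighting} assigns a nonnegative real number to each vertex. A set $Z$ is a \emph{balanced separator} if each component of $G-Z$ has at most half of the total weight. Supersets of balanced separators are balanced, so a $(k,r)$-coverable one can be taken to be $B_G(S,r)$ with $|S|\le k$.

A \emph{tree decomposition} $(T,\beta)$ of $G$ assigns a \emph{bag} $\beta(x)\subseteq V(G)$ to each node $x$ of a tree $T$. Each edge must have both ends in some bag, and the nodes whose bags contain a given vertex must form a nonempty subtree.

\paragraph{Induced minors}
A graph $H$ is an \emph{induced minor} of $G$ if $G$ has disjoint connected sets $X_v$, $v\in V(H)$, such that distinct $X_u$ and $X_v$ touch exactly when $uv\in E(H)$. These are the \emph{branch sets}. If every edge of a graph $\Gamma$ is subdivided once, then the resulting graph contains every minor of $\Gamma$ as an induced minor, since an edge can be removed by deleting its subdivision vertex. The only external result in the proof of Theorem~\ref{thm:main} is the following.

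\begin{lemma}[Duchet and Meyniel~\cite{DM}]\label{lem:DM}
Every nonempty graph with $\nu$ vertices and independence number $\alpha$ has a complete minor on at least $\nu/(2\alpha-1)$ vertices.
\end{lemma}

We also use the familiar fact that grids have no small separators.

\begin{lemma}\label{lem:grid}
Let $k,r\ge1$ and $t=7kr$. No hereditarily $(k,r)$-separable graph contains the $t\times t$ grid as an induced minor.
\end{lemma}
\begin{proof}
Otherwise, let $F$ be the subgraph induced by the union of the branch sets. Give weight one to one vertex of each branch set, and zero to all other vertices. A ball of radius $r$ in $F$ meets branch sets from at most $2r+1$ rows and at most $2r+1$ columns. Since $k(2r+1)<t/2$, any $k$ such balls miss more than half of the rows and at least one column. These rows and this column form a connected set with more than half of the weight, a contradiction.
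\end{proof}

\section{Tree decompositions}\label{sec:main}

This section contains the proof of Theorem~\ref{thm:main}. Section~\ref{sub:frames} introduces the objects maintained by our recursion and states the technical result, Theorem~\ref{thm:descent}. Section~\ref{sub:recursion} deduces Theorem~\ref{thm:main} from it. The remaining subsections prove Theorem~\ref{thm:descent}.

Fix integers $k,r\ge1$, and define the following constants:
\begin{align*}
 h&=(7kr)^2, & \theta&=16kr^2, & \nu&=2\theta h,\\
 m_1&=16kr, & M_1&=\theta\nu^3m_1, & \Lambda&=\nu^2rM_1,\\
 m_2&=3\Lambda r(k+\nu^2), & M_2&=\theta\nu^3m_2, & \gamma&=24\Lambda r^2,\\
 R&=4\gamma M_2, & \Delta_\sigma&=R^{2r+1-\sigma}\quad(0\le\sigma\le2r), & W&=8\Lambda r\gamma\Delta_0M_2.
\end{align*}
Note that $m_1\le M_1\le\Lambda$ and $3\Lambda\le m_2\le M_2$. All constants up to and including $R$ are polynomials in $k$ and $r$. Hence $2W\le(2kr)^{cr}$ for an absolute constant $c$.

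\subsection{Frames}\label{sub:frames}

A \emph{cone} in a graph $F$ is a sequence $(L_0,\ldots,L_{\rho-1})$ of disjoint nonempty vertex sets, its \emph{levels}, such that
\begin{itemize}
\item $1\le\rho\le r$ and $|L_0|=1$;
\item for $j\ge1$, each vertex of $L_j$ has a neighbor in $L_{j-1}$; and
\item $L_i$ and $L_j$ are anticomplete whenever $|i-j|\ge2$.
\end{itemize}
Cones are the levelled covers of~\cite{CSS,NR} without a target. Every set of radius at most $r-1$ becomes a cone when it is split into distance layers from a central vertex. A \emph{pin} is a set consisting of one vertex. We distinguish a pin from a cone with one level.

A \emph{frame} $\cF$ in $F$ is a finite list of cones and pins, called its \emph{units}. Different units may overlap or coincide. The \emph{pieces} of $\cF$ are its pins and the levels of its cones; pieces of different units are regarded as distinct even when they are equal as sets. The \emph{last piece} of a cone is its last level, and the last piece of a pin is the pin itself. We identify a unit with the union of its pieces, and write $V(\cF)$ for the union of all units.

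A level $L_j$ has \emph{rank} $j$ and \emph{cost} $\Lambda$. A pin has rank $r$ and cost $1$. The cost of a frame is the total cost of its pieces. A \emph{$\sigma$-contact} is an unordered pair of distinct touching pieces whose ranks sum to $\sigma$. A frame is \emph{sparse} if its pieces can be ordered so that, for each $\sigma\in\{0,\ldots,2r\}$, every piece forms a $\sigma$-contact with at most $\Delta_\sigma$ earlier pieces.

Removing the last piece of a unit from a sparse frame gives a sparse frame; a unit with one piece simply disappears. Also, by the definition of a cone,
\begin{equation}\label{eq:internal}
 \text{if $\cF$ has at most $\ell$ units, then $N_F[V(\cF)]$ is internally $(\ell,r)$-coverable.}
\end{equation}

\begin{theorem}[Descent theorem]\label{thm:descent}
Let $F$ be hereditarily $(k,r)$-separable, and let $\cF$ be a sparse frame in $F$ of cost $W$. Then $F$ has a frame $\cF^+$ with at most $2W$ units and with $V(\cF)\subseteq V(\cF^+)$ such that the following holds. For every component $X$ of $F-N_F[V(\cF^+)]$, there is a sparse frame $\cF_X$ of cost less than $W$ with
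\[
 V(\cF_X)\subseteq V(\cF^+),\qquad N_F(X)\subseteq N_F[V(\cF_X)].
\]
\end{theorem}

The ranks serve the following purpose. New pieces will have to reuse vertices of a few old ones, and so inherit their contacts. We arrange that a vertex is only ever passed to a piece of strictly smaller rank. The number of inherited $\sigma$-contacts is then bounded in terms of $\Delta_{\sigma+1},\ldots,\Delta_{2r}$, so the bounds do not grow with the depth of the recursion.

\subsection{From descent to decompositions}\label{sub:recursion}

Given Theorem~\ref{thm:descent}, we follow the recursion of Robertson and Seymour~\cite{RS2}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We prove the following statement. Let $F$ be hereditarily $(k,r)$-separable, and let $\cF$ be a sparse frame in $F$ of cost at most $W$. Then $F$ has a tree decomposition with internally $(2W,r)$-coverable bags, one of which contains $N_F[V(\cF)]$. The theorem is the case of the empty frame.

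Let $U=V(F)\setminus N_F[V(\cF)]$. We use induction on $|U|$ and, subject to that, on the cost of $\cF$. If $U=\varnothing$, one bag suffices by~\eqref{eq:internal}. If $U\ne\varnothing$ and the cost is less than $W$, add a pin at a vertex of $U$. It touches no other piece, so the frame stays sparse. Its cost is at most $W$ and $U$ shrinks, so induction applies.

Suppose now that the cost is $W$. Apply Theorem~\ref{thm:descent}, and put $B=N_F[V(\cF^+)]$. For a component $X$ of $F-B$, let
\[
 B_X=N_F[V(\cF_X)],\qquad F_X=F[X\cup B_X].
\]
Then $N_F(X)\subseteq B_X\subseteq B$. Moreover, $\cF_X$ is a sparse frame in $F_X$ whose closed neighborhood in $F_X$ is $B_X$. Since $X\subseteq U$ and $\cF_X$ costs less than $W$, induction gives a suitable tree decomposition of $F_X$ with a bag containing $B_X$. Join the nodes of these bags, one for each $X$, to a new node with bag $B$.

Every edge of $F$ lies in $F[B]$ or in some $F_X$. The vertices that $F_X$ shares with $B$ or with another graph $F_{X'}$ all lie in $B_X$. Hence the result is a tree decomposition of $F$. The new bag contains $N_F[V(\cF)]$ and is internally $(2W,r)$-coverable by~\eqref{eq:internal}.
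\end{proof}

\subsection{Spreading an induced packing}\label{sub:spread}

Let $\cK$ be an induced packing in a graph $J$. For $\cA\subseteq\cK$ and a family $\cD$ of subsets of $V(J)\setminus V(\cA)$, define
\[
 J(\cA,\cD)=J-\Bigl(N_J\bigl[V(\cD)\cup V(\cK\setminus\cA)\bigr]\setminus V(\cA)\Bigr).
\]
This graph contains all members of $\cA$. Furthermore, in $J$,
\begin{align}
 &V(J(\cA,\cD))\text{ is anticomplete to }V(\cK\setminus\cA),\label{eq:anti1}\\
 &V(J(\cA,\cD))\setminus V(\cA)\text{ is anticomplete to }V(\cD).\label{eq:anti2}
\end{align}

The next lemma is in the spirit of uniform quasi-wideness~\cite{NO}. Its proof builds a subdivision one path at a time, as in the constructions of impressions in~\cite{CSS,NR}. It is important that the bound on $|\cD|$ does not depend on $m$.

\begin{lemma}\label{lem:spread}
Let $m\ge1$ and $M=\theta\nu^3m$. Let $J$ exclude some $h$-vertex graph as an induced minor, and let $\cK$ be an induced packing in $J$ of size $M$. Then there are $\cA\subseteq\cK$ and a family $\cD$ of subsets of $V(J)\setminus V(\cA)$ such that
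\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\cA|\ge m$, $|\cD|\le\nu^2$, and each member of $\cD$ has radius at most $r-1$ and at most $rM$ vertices;
\item every ball of radius $r$ in $J(\cA,\cD)$ meets at most $1+r|\cA|/\theta$ members of $\cA$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that (b) fails for every pair $(\cA,\cD)$ as in the statement that satisfies (a). We first construct $\nu$ hubs, and then connect them.

\emph{Hubs.} Partition $\cK$ into families $\cK_1,\ldots,\cK_\nu$ of size $\theta\nu^2m$. For $i=1,\ldots,\nu$ in turn, we choose a set $Z_i$ in the graph
\[
 J_i=J(\cK_i,\{Z_1,\ldots,Z_{i-1}\}).
\]
The earlier sets avoid $V(\cK_i)$ by~\eqref{eq:anti1}, so $J_i$ is defined. Some ball $B_{J_i}(v,r)$ meets more than $1+r\nu^2m$ members of $\cK_i$, and at most one of them contains $v$. Thus, for some $j\in[r]$, there is a family $\cT_i\subseteq\cK_i$ of $\nu^2m$ members at distance exactly $j$ from $v$ in $J_i$. Take a shortest path from $v$ to each of them, delete its last vertex, and let $Z_i$ be the union of what remains. This set has radius at most $r-1$ and at most $rM$ vertices. It touches every member of $\cT_i$. It is disjoint from all of them, because it lies in $B_{J_i}(v,j-1)$.

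By~\eqref{eq:anti1}, $Z_i$ is anticomplete to $V(\cK_{i'})$ for all $i'\ne i$. For $i<i'$, it is also anticomplete to $Z_{i'}\setminus V(\cK_{i'})$ by~\eqref{eq:anti2}. Hence $Z_1,\ldots,Z_\nu$ are pairwise anticomplete.

\emph{Connections.} Start with the edgeless graph $\Gamma$ on $[\nu]$ and with $\cD=\{Z_1,\ldots,Z_\nu\}$. While $\Gamma$ has an independent set $I$ of size $\theta$, perform the following round. For each $i\in I$, select $m$ members of $\cT_i$ not selected in an earlier round. Let $\cA$ consist of these $\theta m$ sets.

Each round will add one edge to $\Gamma$ and one set to $\cD$. So there are at most $\binom\nu2$ rounds, the selection is always possible, and $|\cD|\le\nu^2$. The hubs avoid $V(\cA)$, and so do the sets added in earlier rounds, by~\eqref{eq:anti1}. Therefore some ball of radius $r$ in $J(\cA,\cD)$ meets more than $m$ members of $\cA$, and hence members of two different families $\cT_i$.

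Among all paths in $J(\cA,\cD)$ that join members of $\cA$ from different families, choose a shortest one. Say it joins $K\in\cT_i$ to $K'\in\cT_{i'}$. Its length is at least two, since $\cK$ is an induced packing, and at most $2r$. Its interior $P$ is thus nonempty, has at most $2r-1$ vertices, and has radius at most $r-1$. By minimality, $P$ avoids $V(\cA)$. Add the edge $e=ii'$ to $\Gamma$, add $P$ to $\cD$, and put $X_e=K\cup P\cup K'$. This ends the round.

By~\eqref{eq:anti2}, $P$ is anticomplete to all hubs and to all earlier interiors. By~\eqref{eq:anti1}, it is anticomplete to all members of $\cK$ selected in other rounds. It follows that the connected sets $X_e$ are pairwise anticomplete and disjoint from the hubs, and that $X_e$ touches $Z_i$ exactly when $i$ is an end of $e$. So the graph obtained from $\Gamma$ by subdividing every edge once is an induced minor of $J$.

When the rounds end, $\Gamma$ has $2\theta h$ vertices and independence number less than $\theta$. By Lemma~\ref{lem:DM}, it has a $K_h$ minor. Hence every $h$-vertex graph is a minor of $\Gamma$ and an induced minor of $J$, a contradiction.
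\end{proof}

\subsection{Covering balls by cones}\label{sub:absorb}

A ball of a separator may pass through an existing cone. It cannot then simply be added to the frame, since some vertices might be reused without a drop in rank. Instead, we let the existing cone cover the part of the ball that lies beyond such vertices. A cone is \emph{closed} in a graph $J$ if no level other than its last has a neighbor in $J$ outside the cone.

\begin{lemma}\label{lem:absorb}
Let $\cA$ be a family of pairwise anticomplete closed cones in a graph $J$. Let $S\subseteq V(J)$, and let $\cA_S$ consist of the cones of $\cA$ that meet $B_J(S,r)$. One can append levels to the cones of $\cA_S$ and create at most $|S|$ further cones so that the resulting family $\cA^*$ of cones in $J$ satisfies the following.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If a new level meets an original level of a cone of $\cA$, then the new level has strictly smaller rank.
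\item $B_J(S,r)\subseteq N_J[V(\cA^*)]$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $v\in V(\cA)$, let $\rk(v)$ be the rank of the unique original level containing $v$. For all other vertices, put $\rk(v)=r$. For each $s\in S$ with $\rk(s)>0$, create the cone $(\{s\})$. Now extend each created cone and each cone of $\cA_S$, independently of the others, by the following rule. If its current levels are $L_0,\ldots,L_{j-1}$, let
\[
 L_j=\{v\in N_J(L_{j-1})\setminus(L_0\cup\dots\cup L_{j-1})\mid \rk(v)>j\}.
\]
Append $L_j$ and repeat if this set is nonempty, and stop otherwise. No level of index $r$ is appended, and (a) holds by construction.

We claim that each resulting sequence has the following property:
\begin{equation}\label{eq:step}
 \text{if $u\in L_i$, $uv\in E(J)$, and $\rk(v)>i+1$, then $v$ lies in a level of index at most $i+1$.}
\end{equation}
Indeed, suppose that $L_i$ is an original level other than the last. Since the original cone is closed, it contains $v$, and so $\rk(v)\le i+1$, contrary to the assumption. Hence the rule was applied with $j=i+1$, which gives~\eqref{eq:step}.

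A vertex $v$ of a new level $L_j$ has $\rk(v)>j$. By~\eqref{eq:step}, it has no neighbor in $L_i$ for $i\le j-2$. Thus the resulting sequences are cones.

For (b), we show by induction on $j\in\{0,\ldots,r-1\}$ that every $v\in B_J(S,j)$ lies in a level of rank at most $j$ of a cone of $\cA^*$. If $\rk(v)\le j$, then the cone of $\cA$ containing $v$ belongs to $\cA_S$, and we are done. Assume $\rk(v)>j$. If $v\in S$, then $\{v\}$ is the first level of a created cone. Otherwise $v$ has a neighbor in $B_J(S,j-1)$, and the induction hypothesis and~\eqref{eq:step} apply. The case $j=r-1$ gives (b).
\end{proof}

\subsection{The descent}\label{sub:descent}

A unit of a frame is \emph{light} if, for every $\sigma$, at most $\gamma\Delta_\sigma$ of the $\sigma$-contacts involve one of its pieces.

\begin{lemma}\label{lem:light}
Every sparse frame of cost $W$ has $M_2$ pairwise anticomplete light units that are all cones or all pins.
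\end{lemma}
\begin{proof}
Each unit costs at most $\Lambda r$, so at least $W/(2\Lambda r)$ units are of the same kind. The frame has at most $W$ pieces, and hence at most $W\Delta_\sigma$ $\sigma$-contacts. Each contact involves at most two units. The number of units that are not light is therefore at most
\[
 (2r+1)\frac{2W}{\gamma}\le\frac{W}{4\Lambda r}.
\]
This leaves at least $W/(4\Lambda r)=2\gamma\Delta_0M_2$ light units of the same kind. Each touches at most $\gamma\sum_\sigma\Delta_\sigma<2\gamma\Delta_0$ other units, so we can choose $M_2$ pairwise anticomplete ones greedily.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:descent}]
By Lemma~\ref{lem:light}, there is a family $\cK$ of pairwise anticomplete light units consisting of either $M_1$ cones or $M_2$ pins. Put $(m,\lambda)=(m_1,\Lambda)$ in the first case and $(m,\lambda)=(m_2,1)$ in the second. Thus every piece of a unit of $\cK$ costs $\lambda$.

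\emph{Choosing a separator.} Let $Y$ be the union of all pieces of $\cF$ other than the last pieces of the units of $\cK$, and let
\[
 J=F-\bigl(N_F[Y]\setminus V(\cK)\bigr).
\]
Every cone of $\cK$ is closed in $J$. Indeed, a neighbor in $J$ of a level other than the last lies in $V(\cK)$, and hence in the same cone.

By Lemma~\ref{lem:grid}, we may apply Lemma~\ref{lem:spread} to $J$, $\cK$, and $m$. Let $\cA$ and $\cD$ be the resulting families, and put $J'=J(\cA,\cD)$ and $a=|\cA|$. Note that $a\ge m\ge16kr$. Give weight one to one vertex of each unit of $\cA$, and zero to the other vertices of $J'$. Since $J'$ is an induced subgraph of $F$, this weighting has a balanced separator $Z=B_{J'}(S,r)$ in $J'$ with $|S|\le k$. Let $\cA_S$ consist of the units of $\cA$ that meet $Z$. By Lemma~\ref{lem:spread}(b),
\begin{equation}\label{eq:held}
 |\cA_S|\le k\Bigl(1+\frac{ra}{\theta}\Bigr)=k+\frac{a}{16r}\le\frac{a}{8r}.
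\end{equation}

\emph{Enlarging the frame.} We obtain $\cF^+$ from $\cF$ by adding \emph{new} pieces as follows.
\begin{itemize}
\item Suppose that $\cK$ consists of cones. Apply Lemma~\ref{lem:absorb} to $\cA$ and $S$ in $J'$, and replace $\cA_S$ by $\cA^*$. By~\eqref{eq:held}, this adds at most $kr+r|\cA_S|\le3a/16$ levels. Also add a pin at each vertex of $V(\cD)\setminus V(\cK)$. There are at most $\nu^2rM_1=\Lambda$ such vertices. Since $16\le a\le M_1\le\Lambda$, we have added at most $2\Lambda$ pieces, of total cost at most $\Lambda a/4$.
\item Suppose that $\cK$ consists of pins. Add each member of $\cD$, and each set $B_{J'}(s,r-1)$ with $s\in S$, as a cone. This adds at most $r(k+\nu^2)$ levels, of total cost at most $m_2/3\le a/3$.
\end{itemize}
In both cases, the following statements hold.
\begin{enumerate}[label=(F\arabic*)]
\item\label{f:cost} There are at most $M_2$ new pieces, and their total cost is at most $\lambda a/3$.
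\item\label{f:rank} Every new piece $P$ lies in $V(J)$. Each vertex of $P\cap V(\cK)$ lies in an old piece of a unit of $\cK$ whose rank is larger than that of $P$.
\item\label{f:cover} Each vertex of $V(\cD)$ lies in a new piece or in $V(\cK\setminus\cA)$. Each vertex of $Z$ lies in the closed neighborhood of a new piece or of a unit of $\cA_S$.
\end{enumerate}
In the second case, \ref{f:rank} holds because pins have rank $r$, and \ref{f:cover} is immediate. In the first case, the new pins avoid $V(\cK)$, and the new levels lie in $J'$, so they meet $V(\cK)$ only in $V(\cA)$. Hence \ref{f:rank} follows from Lemma~\ref{lem:absorb}(a). Statement \ref{f:cover} follows from $V(\cD)\cap V(\cA)=\varnothing$ and Lemma~\ref{lem:absorb}(b).

By~\ref{f:cost}, $\cF^+$ has at most $W+M_2\le2W$ units.

\begin{claim}\label{clm:sparse}
The frame $\cF^+$ is sparse.
\end{claim}
\begin{proof}[Proof of the claim]
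Take an order witnessing that $\cF$ is sparse, and append the new pieces in any order. Fix a new piece $P$ and a value $\sigma$. We count the pieces $Q$ that form a $\sigma$-contact with $P$. At most $M_2+rM_2\le R/2\le\Delta_\sigma/2$ of them are new or belong to units of $\cK$.

Every other such $Q$ is contained in $Y$. Choose $v\in P\cap N_F[Q]$. Since $v\in V(J)\cap N_F[Y]$, we have $v\in V(\cK)$. By~\ref{f:rank}, $v$ lies in an old piece $P'$ of a unit of $\cK$, and $P'$ has larger rank than $P$. So $\{P',Q\}$ is a $\sigma'$-contact of $\cF$ for some $\sigma'>\sigma$. Different pieces $Q$ give different contacts. As the units of $\cK$ are light, the number of these pieces $Q$ is at most
\[
 M_2\gamma\sum_{\sigma'>\sigma}\Delta_{\sigma'}\le M_2\gamma\cdot\frac{2\Delta_\sigma}{R}=\frac{\Delta_\sigma}{2}.
\]
Adding the two bounds proves the claim.
\end{proof}

\emph{Removing last pieces.} Let $Y^+$ be the union of all pieces of $\cF^+$ other than the last pieces of the units of $\cA\setminus\cA_S$. These units were not changed when $\cF^+$ was formed. The set $Y^+$ contains $Y$, $V(\cK\setminus\cA)$, $V(\cA_S)$, and all new pieces. By~\ref{f:cover} and the definitions of $J$ and $J'$,
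\begin{equation}\label{eq:guarded}
 \bigl(V(F)\setminus V(J')\bigr)\cup Z\subseteq N_F[Y^+].
\end{equation}

Let $X$ be a component of $F-N_F[V(\cF^+)]$. By~\eqref{eq:guarded}, it lies in a component $C$ of $J'-Z$. Each unit of $\cA\setminus\cA_S$ is a connected set in $J'-Z$, so it is contained in $C$ or anticomplete to $C$. Since $Z$ is balanced, at most $a/2$ of these units are contained in $C$. By~\eqref{eq:held}, at least $3a/8$ of them are anticomplete to $C$. Obtain $\cF_X$ from $\cF^+$ by removing the last piece of each unit of $\cA\setminus\cA_S$ that is anticomplete to $C$.

The frame $\cF_X$ is sparse by Claim~\ref{clm:sparse}. By~\ref{f:cost}, its cost is at most
\[
 W+\frac{\lambda a}{3}-\frac{3\lambda a}{8}<W.
\]
Finally, let $y\in N_F(X)$. If $y\in N_F[Y^+]$, then $y\in N_F[V(\cF_X)]$, since $Y^+\subseteq V(\cF_X)$. Otherwise $y$ is a vertex of $J'-Z$ by~\eqref{eq:guarded}. It has a neighbor in $X$, so $y\in C$. By the choice of $X$, we have $y\in N_F[P]$ for some piece $P$ of $\cF^+$. This piece touches $C$, so it was not removed. Thus $N_F(X)\subseteq N_F[V(\cF_X)]$, as required.
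\end{proof}

\section{Packing and covering}\label{sec:packing}

We now prove Theorem~\ref{thm:equiv}. The next lemma is the packing argument of Robertson and Seymour~\cite{RS5}. We delete two bags in each step, so that the sets we find are anticomplete and not just disjoint.

For a node $x$ of a rooted tree decomposition $(T,\beta)$, let $V_x$ be the union of the bags of $x$ and its descendants. If $x$ has parent $x'$, put $U_x=V_x\setminus\beta(x')$. The definition of a tree decomposition gives
\begin{equation}\label{eq:td}
 N[U_x]\subseteq V_x,\qquad N(U_x)\subseteq\beta(x').
\end{equation}
Moreover, for every node $x$, the set $V_x\setminus\beta(x)$ is the union of the sets $U_y$ over the children $y$ of $x$.

\begin{lemma}\label{lem:packing}
Let $G$ have a tree decomposition with $(\ell,r)$-coverable bags, let $\cQ$ be a family of connected sets in $G$, and let $p\ge1$. Then $\cQ$ has $p$ pairwise anticomplete members, or some $(2\ell(p-1),r)$-coverable set meets all members of $\cQ$.
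\end{lemma}
\begin{proof}
We use induction on $p$. The statement is clear if $p=1$ or $\cQ$ is empty. Otherwise, attach a new leaf with an empty bag to the decomposition, and make it the root. Choose a non-root node $x$, as far from the root as possible, such that $U_x$ contains some $Q\in\cQ$. Let $x'$ be its parent, and let $\cQ'$ consist of the members of $\cQ$ that avoid $\beta(x)\cup\beta(x')$.

Suppose that a member of $\cQ'$ meets $V_x$. Then it meets $U_y$ for a child $y$ of $x$. By~\eqref{eq:td}, it is contained in $U_y$, contrary to the choice of $x$. So all members of $\cQ'$ avoid $V_x$, and by~\eqref{eq:td} they are anticomplete to $Q$. Apply induction to $\cQ'$ and $p-1$. If this gives a packing, add $Q$ to it. Otherwise add $\beta(x)\cup\beta(x')$ to the resulting set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
Since $\cC$ is hereditary, (1) implies (2) by Theorem~\ref{thm:main}. By Lemma~\ref{lem:packing}, (2) implies (3), and taking $p=2$ in (3) gives (4).

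Assume (4), and fix a vertex-weighting of $G\in\cC$. The connected sets with more than half of the total weight pairwise intersect, so they form a bramble. A set meeting all of them is a balanced separator. This gives (1).
\end{proof}

\section{Dominated bags}\label{sec:dominated}

It remains to prove Corollary~\ref{cor:classes}. Its hypothesis holds for the classes with dominated separators listed in the introduction. For even-hole-free graphs, the statement we use is the following.

\begin{theorem}[Chudnovsky, Gartland, Hajebi, Lokshtanov, and Spirkl~\cite{CGHLS}]
There is $k$ such that every even-hole-free graph admits $(k,1)$-balanced separators.
\end{theorem}

In the game of cops and robber, the cops and then the robber choose their starting vertices. The two sides then alternate, and in a turn each player of the moving side stays put or moves along an edge. The \emph{cop number} is the least number of cops that can force one of them to occupy the same vertex as the robber. We guard one bag after another, as is done for graphs of bounded treewidth in~\cite{JKT}.

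\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Part (a) is Theorem~\ref{thm:main} with $r=1$. Part (b) is Lemma~\ref{lem:packing} applied to the vertex sets of the $A$--$B$ paths.

For (c), root the decomposition from (a), and split the cops into two teams of size $\ell$. We consider positions in which, for some node $x$, the cops are to move, one team occupies a set dominating $\beta(x)$, and the robber is in $V_x$. The cops can start in such a position, with $x$ the root.

While this team stays in place, it catches the robber whenever he ends a turn in $\beta(x)$. So, unless he is caught, he is in $U_y$ for a child $y$ of $x$, and by~\eqref{eq:td} he remains there. Meanwhile, the other team walks to a set dominating $\beta(y)$, which is possible because $G$ is connected. After the next move of the robber, we have a position of the same kind for $y$. The tree is finite, so the robber is eventually caught.
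\end{proof}

\begin{thebibliography}{99}

\bibitem{ACKPPR} T.~Abrishami, J.~Czy\.zewska, K.~Kluk, Ma.~Pilipczuk, Mi.~Pilipczuk, and P.~Rz\k{a}\.zewski. On coarse tree decompositions and coarse balanced separators. arXiv:2502.20182, revised version.

\bibitem{CCK} M.~Chudnovsky, J.~Codsi, and C.~Kaneshiro. Coarse balanced separators in biclique-induced-minor-free graphs. arXiv:2606.14974, 2026.

\bibitem{CGHLS} M.~Chudnovsky, P.~Gartland, S.~Hajebi, D.~Lokshtanov, and S.~Spirkl. Induced subgraphs and tree decompositions XV. Even-hole-free graphs with bounded clique number have logarithmic treewidth. arXiv:2402.14211, 2024.

\bibitem{CHLS} M.~Chudnovsky, S.~Hajebi, D.~Lokshtanov, and S.~Spirkl. Tree independence number II. Three-path-configurations. arXiv:2405.00265, 2024.

\bibitem{CH} M.~Chudnovsky and R.~Hickingbotham. Coarse balanced separators and tree-decompositions. arXiv:2505.06550, 2025.

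\bibitem{CSS} M.~Chudnovsky, A.~Scott, and P.~Seymour. Induced subgraphs of graphs with large chromatic number. V. Chandeliers and strings. \emph{J. Combin. Theory Ser. B}, 150:195--243, 2021.

\bibitem{CMPR} J.~Czy\.zewska, T.~Masa\v{r}\'ik, Ma.~Pilipczuk, and P.~Rz\k{a}\.zewski. What remains of the planar induced minor conjectures? arXiv:2611.09627, 2026.

\bibitem{DM} P.~Duchet and H.~Meyniel. On Hadwiger's number and the stability number. \emph{Ann. Discrete Math.}, 13:71--73, 1982.

\bibitem{Gartland} P.~Gartland. \emph{Quasi-Polynomial Time Techniques for Independent Set and Beyond in Hereditary Graph Classes}. PhD thesis, University of California, Santa Barbara, 2023.

\bibitem{Hick} R.~Hickingbotham. Graphs that are quasi-isometric to graphs with bounded treewidth. arXiv:2501.10840, 2025.

\bibitem{JKT} G.~Joret, M.~Kami\'nski, and D.~O. Theis. The cops and robber game on graphs with forbidden (induced) subgraphs. \emph{Contrib. Discrete Math.}, 5(2):40--51, 2010.

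\bibitem{NO} J.~Ne\v{s}et\v{r}il and P.~Ossona de Mendez. On nowhere dense graphs. \emph{European J. Combin.}, 32(4):600--617, 2011.

\bibitem{NSS} T.~Nguyen, A.~Scott, and P.~Seymour. Asymptotic structure. I. Coarse tree-width. arXiv:2501.09839, 2025.

\bibitem{NR} A.~Nikabadi and P.~Rz\k{a}\.zewski. Induced packing treewidth III. Branch decompositions. arXiv:2611.12358, 2026.

\bibitem{RS2} N.~Robertson and P.~D. Seymour. Graph minors. II. Algorithmic aspects of tree-width. \emph{J. Algorithms}, 7(3):309--322, 1986.

\bibitem{RS5} N.~Robertson and P.~D. Seymour. Graph minors. V. Excluding a planar graph. \emph{J. Combin. Theory Ser. B}, 41(1):92--114, 1986.

\end{thebibliography}

\end{document}
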